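# Greedy algorithms for prediction: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theorem 1 of Sancetta (2016) bounds the prediction error of five greedy algorithms for β-mixing data. We replace its nine supporting lemmas by two elementary ones. For the constrained greedy and Frank–Wolfe algorithms we prove the stated bound for every number of steps. For the other three algorithms the printed statement is false, and we give counterexamples. For the pure and relaxed algorithms we prove the stated bound, without eigenvalue assumptions, over a range of steps that is sharp up to logarithms already for two regressors. For the orthogonal algorithm we prove it under a sparse eigenvalue condition.

## 1. Setting and results

### The claim in [1]

Let $(X_i,Y_i)$ be a stationary sequence, whose law may depend on $n$, with regressors $x_1,\dots,x_K$, $K\ge2$. Write $P$ for the marginal law and $P_n$ for the empirical law. Their $L_2$ norms are $\|\cdot\|$ and $\|\cdot\|_n$, and $\langle\cdot,\cdot\rangle$ is the empirical inner product. We identify $f=\sum b_kx_k$ with its coefficient vector and put $|f|_1=\sum|b_k|$.

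Let $\mu_0=\mathbb E[Y\mid X]$, and let $\mu$ attain $\gamma(B)=\min_{|f|_1\le B}\|f-\mu_0\|$. Let $B_0$ be the least $B$ minimizing $\gamma$. Put
$$Z=Y-\mu_0,\qquad \Delta=\mu-\mu_0,\qquad W=Y-\mu,\qquad \epsilon=\sqrt{(\ln K)/n}.$$

Assume that the β-mixing coefficients satisfy $\beta(d)\le Ce^{-cd}$. Assume also that, for some $p>2$, Condition 2 or Condition 3 of [1] holds:

- **(C2)** $\max_k|x_k|+|\Delta|\le C$, $P|Z|^p\le C$, and $\ln K\le Cn^a$ with $a<1$.
- **(C3)** $\max_kP(|Zx_k|^p+|x_k|^{2p}+|\Delta x_k|^p)\le C$, and $K\le Cn^\alpha$ with $\alpha<(p-2)/2$.

We assume $\|x_k\|=1$. As prescribed in [1], the algorithms use the standardized dictionary $\mathcal D=\{\pm x_k/\|x_k\|_n\}$. This includes the case $\|x_k\|_n=1$.

Start from $F_0=0$ and put $R_j=Y-F_j$. At step $j$, choose $g_j\in\mathcal D$ maximizing $\langle v_j,g\rangle$, and call the maximum $c_j$. Ties are broken arbitrarily.

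| Algorithm | $v_j$ | $F_j$ |
|---|---|---|
| Pure (PGA), fixed $\nu\in(0,1]$ | $R_{j-1}$ | $F_{j-1}+\nu c_jg_j$ |
| Orthogonal (OGA) | $R_{j-1}$ | least squares fit on $g_1,\dots,g_j$ |
| Relaxed (RGA), $w_j=1/j$ | $Y-(1-w_j)F_{j-1}$ | $(1-w_j)F_{j-1}+c_jg_j$ |
| Constrained (CGA), $w_j=1/j$ | $Y-(1-w_j)F_{j-1}$ | $(1-w_j)F_{j-1}+\min(c_j,w_j\bar B)g_j$ |
| Frank–Wolfe (FWA), $w_j=2/(j+1)$ | $R_{j-1}$ | $(1-w_j)F_{j-1}+w_j\bar Bg_j$ |

Theorem 1 of [1] asserts that, in probability,
$$\|F_m-\mu_0\|\lesssim \mathrm{err}+\mathrm{alg}+\gamma(B),\tag{S}$$
where $m$, $B$ and $\bar B$ may depend on $n$, and the terms are as follows.

| Algorithm | Range of $B$ | err | alg |
|---|---|---|---|
| PGA | $B\ge B_0$ | $\epsilon\sqrt m$ | $B^{1/3}m^{-1/6}$ |
| OGA, RGA | $B\ge B_0$ | $\epsilon\sqrt m$ | $B/\sqrt m$ |
| CGA, FWA | $B\le\bar B$ | $\bar B\sqrt\epsilon$ | $\bar B/\sqrt m$ |

We make explicit two scale conventions implicit in (S).

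- For CGA and FWA, $\bar B\gtrsim1$. Without this, our proof gives $\mathrm{err}=\sqrt{(\bar B+\bar B^2)\epsilon}$.
- For PGA and RGA, $\|Y\|\lesssim1$, and $\|Y\|_n\lesssim1$ with probability tending to one. This is automatic for a fixed square-integrable response process. The factor involving $\|Y\|_n$ in [1, Lemma 4] is likewise absorbed into the constant there.

*With high probability* means that, for each fixed $\zeta\ge1$, the assertion holds with probability at least $1-K^{-\zeta}-o(1)$. Constants depend only on $\zeta$, $\nu$ and the constants in the assumptions. Thus the probability tends to one when $K\to\infty$. For every $K$ we get an $O_P$ bound, which is the type of conclusion that the expectation bounds in [1] yield.

### What we prove

If the regressors are uniformly bounded, as under (C2), let $M\ge1$ be their bound. Otherwise let $M=(nK)^{1/(2p)}$. Set
$$\theta=M\epsilon(\ln n)^{3/2},\qquad m_*=\theta^{-2}=\frac{n}{M^2\ln K\,\ln^3n}.$$

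**Theorem.** Under (C2) or (C3), the following hold with high probability.

**(a)** For CGA and FWA, (S) holds for every $m$.

**(b)** For PGA and RGA, (S) holds for every $m\le m_*$. For every $m$ it holds with $\mathrm{err}=\theta\sqrt m$.

**(c)** For OGA, let $\rho$ be the infimum of $\|\sum b_kx_k\|^2$ over Euclidean unit vectors $b$ with at most $2m$ nonzero entries. If $m\le c\rho m_*$, for a small constant $c>0$, then (S) holds with $\mathrm{err}=\epsilon\sqrt{m/\rho}$. This is the stated bound when $\rho\gtrsim1$.

**Parts (b) and (c) are weaker than the printed claim, because that claim is false.** Section 5 shows that (b) needs a restriction on $m$, and that OGA can be inconsistent without a condition on the design. We do not determine the optimal logarithmic factor in $m_*$, its optimal dependence on $K$, or the weakest design condition for OGA.

If $\|x_k\|_n=1$ is required almost surely, then $M=1$. Indeed, stationarity makes $x_k(X_i)^2$ periodic in $i$, and mixing then makes it constant. Under that reading, (b) differs from the printed claim only by a logarithmic factor, and only for $m>m_*$.

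The choice $m\asymp\epsilon^{-1}$ recommended in [1] for RGA always lies in our range. So does the choice $m\asymp\epsilon^{-3/2}$ for PGA, if the regressors are bounded or $p>4(1+\alpha)$.

### Previous work and what is new

I know of no proof of (S) other than the argument in [1]. It uses Lemmas 4–7, 10 and 12–15 of that paper. These rely on imported convergence theorems, a maximal inequality in the β-mixing norm, coverings of sparse spheres, and localization.

The deterministic rates for PGA and OGA are due to DeVore and Temlyakov [2]. For RGA see [3], and for FWA see [4]. Barron, Cohen, Dahmen and DeVore [3] obtain the prediction rate $(\ln n/n)^{1/4}$ for *truncated* OGA and RGA with independent data and bounded responses. Bühlmann [5] proves consistency of PGA. Ing [6] and Stankewitz [7] analyze OGA under conditions on the design. Su, Li and Liu [8] obtain an in-sample rate for continuous-time boosting, assuming a bounded $\ell_1$ path.

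The main simplification here is that, for PGA and RGA, **one energy inequality controls both the empirical error and the $\ell_1$ norm of the iterate**. No uniform control over sparse spheres is then needed.

Several ingredients are borrowed, and all are proved below:

- The monotone product for PGA adapts [2]. The OGA recursion and the weights $j^2$ come from [3].
- The entrywise argument for (a) follows Greenshtein and Ritov [9]. Blocking is as in Yu [10].
- Inequalities like (2) below are known for independent data [11]. We use Maurey's random averaging, in the manner of the margin bound in [12].

We quote only three standard inequalities.

- *Bernstein.* A sum $S$ of independent centered variables bounded by $b$, with total variance at most $v$, satisfies $\Pr(|S|>y)\le2\exp\{-y^2/(2v+2by/3)\}$.
- *Hoeffding.* An average of $N$ independent $[-1,1]$-valued variables differs from its mean by more than $t$ with probability at most $2e^{-Nt^2/2}$.
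- *Davydov* [13]. The lag-$d$ covariance of $h(X_i,Y_i)$ is at most $C\beta(d)^{1-2/p}(P|h|^p)^{2/p}$ in absolute value.

## 2. The probabilistic lemma

**Lemma 1.** With high probability, for all $k,l$ and all linear $f$,
$$|(P_n-P)x_kx_l|+|(P_n-P)Wx_k|\lesssim\epsilon,\tag{1}$$
$$\|f\|\lesssim\|f\|_n+\theta|f|_1.\tag{2}$$

*Proof.* Choose an integer $q\asymp\ln n$ with $n\beta(q)\to0$. Cut the sample into consecutive blocks of length $q$, the last possibly shorter. By the definition of $\beta$ and the triangle inequality, the joint law of the odd blocks is within $n\beta(q)$ of the product of their laws in total variation. The same holds for the even blocks. We treat the two parities separately. At a total cost of $o(1)$ in probability, we may therefore regard the blocks of each parity as independent. Let $S(h)$ denote the sum of $h(X_i,Y_i)$ over one parity.

*Proof of (1).* The functions $h=x_kx_l$ and $h=Wx_k$ have bounded $p$-th moments. They are dominated by $H=\max_k(x_k^2+|Wx_k|)$. Put $\tau=1/(q\epsilon)$. Their parts on $\{H>\tau\}$ each contribute at most $(P_n+P)H1_{H>\tau}$, whose expectation is at most
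$$2(PH^p)(q\epsilon)^{p-1}=o(\epsilon).$$
Indeed, under (C2), $PH^p\lesssim1$ and $\epsilon$ is polynomially small. Under (C3), $PH^p\lesssim n^\alpha$ with $\alpha<(p-2)/2$. Markov's inequality disposes of these parts.

For $\bar h=h1_{H\le\tau}$, each centered block sum is bounded by $2/\epsilon$. By Davydov's inequality, its variance is at most a constant times the block length. Bernstein's inequality gives, for $\lambda\ge1$,
$$\Pr\big(|S(\bar h)-\mathbb ES(\bar h)|>\lambda n\epsilon\big)\le2e^{-c\lambda n\epsilon^2}=2K^{-c\lambda}.$$
Take $\lambda$ large and sum over the at most $K^2+K$ functions and both parities.

*Proof of (2).* Fix a set $A$. Since $e^{-v}\le1-v/2$ on $[0,1]$, independence gives
$$\mathbb Ee^{-S(1_A)/q}\le e^{-\mathbb ES(1_A)/(2q)}.$$
Apply Markov's inequality to each parity and add. Outside probability $2e^{-y}$,
$$P(A)\le2P_n(A)+4qy/n.\tag{3}$$

Let $G=\max_k|x_k|$, and let $\Phi$ consist of the $2K$ functions $\pm x_k1_{G\le M}/M$. Let $t$ range over the numbers $1,\frac12,\frac14,\dots$ that are at least $1/n$, and put $N_t=\lceil2t^{-2}\ln n\rceil$.

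There are at most $(2K)^{N_t}$ averages $g$ of $N_t$ members of $\Phi$. Apply (3) to every set $\{|g|>2t\}$, with $y=2N_t\ln(2K)$. The total failure probability is at most $2\sum_t(2K)^{-N_t}=o(1)$. Hence, simultaneously for all such $t$ and $g$,
$$P(|g|>2t)\le2P_n(|g|>2t)+Ct^{-2}\epsilon^2\ln^2n.\tag{4}$$

By homogeneity take $|f|_1=1$. Then $\bar f=f1_{G\le M}/M$ is a convex combination of $\Phi$. Let $g$ average $N_t$ independent draws from this combination. At each point, Hoeffding's inequality gives $\Pr_g(|g-\bar f|>t)\le2/n$. Averaging (4) over $g$ therefore yields
$$P(|\bar f|>3t)\le2P_n(|\bar f|>t)+Ct^{-2}\epsilon^2\ln^2n.$$

Multiply by $t^2$ and sum over the $O(\ln n)$ values of $t$. For $|v|\le1$,
$$v^2\le36\sum_tt^21_{|v|>3t}+36n^{-2},\qquad\sum_tt^21_{|v|>t}\le\tfrac43v^2.$$
Thus $\|\bar f\|^2\lesssim\|\bar f\|_n^2+\epsilon^2\ln^3n$, and clearly $M\|\bar f\|_n\le\|f\|_n$.

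The remaining part $f1_{G>M}$ vanishes for bounded regressors. Otherwise,
$$\|f1_{G>M}\|^2\le M^{2-2p}PG^{2p}\lesssim M^2/n\lesssim\theta^2.\qquad\square$$

## 3. The deterministic lemma

Let $|f|_*=\sum|b_k|\,\|x_k\|_n$ be the $\ell_1$ norm relative to $\mathcal D$, and let $[v]=\max_{g\in\mathcal D}\langle v,g\rangle$. Then $\langle v,f\rangle\le[v]\,|f|_*$ and $\|f\|_n\le|f|_*$.

**Lemma 2.** Suppose $Y=\mu+W$, with $|\mu|_*\le B$ and $[W]\le\eta$.

**(a)** Let $\hat f$ minimize $\|Y-f\|_n$ over $\mathcal C=\{f:|f|_*\le\bar B\}$. For CGA and FWA, $F_m\in\mathcal C$ and $\|F_m-\hat f\|_n\le4\bar B/\sqrt m$.

**(b)** Put $L=B+m\eta$ for RGA, and $L=B+m\eta+(mB\|Y\|_n^2)^{1/3}$ for PGA. Then
$$|F_m-\mu|_*+\sqrt m\,\|F_m-\mu\|_n\lesssim L,\tag{5}$$
$$|F_m|_*\le\sqrt m\,\|Y\|_n,\qquad\|F_m\|_n\le2\|Y\|_n.\tag{6}$$

**(c)** For OGA, $\|F_m-\mu\|_n^2\le4B^2/m+2\eta|F_m-\mu|_*$.

*Proof.* **CGA and FWA.** Write $F_j=(1-w_j)F_{j-1}+w_js_j$, where $s_j\in\mathcal C$. Then $F_j\in\mathcal C$ by convexity. Put $U=Y-\hat f$ and $d_j=\hat f-F_j$. We have
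$$d_j=(1-w_j)d_{j-1}+w_j(\hat f-s_j),\qquad\langle U,\hat f-s_j\rangle\ge0,\tag{7}$$
the inequality holding because $\hat f$ is the projection of $Y$ onto $\mathcal C$. We claim that
$$\|d_j\|_n^2\le(1-w_j)^2\|d_{j-1}\|_n^2+4w_j^2\bar B^2.\tag{8}$$

For FWA, the choice of $s_j$ gives $\langle U+d_{j-1},\hat f-s_j\rangle\le0$. By (7), $\langle d_{j-1},\hat f-s_j\rangle\le0$, which gives (8).

For CGA, $s_j$ minimizes $\|R_j\|_n$ over $\{bg:0\le b\le\bar B,\ g\in\mathcal D\}$. Put $v=U+(1-w_j)d_{j-1}$, so that $R_j=v+w_j(\hat f-s_j)$. Compare $s_j$ with the $s\in\bar B\mathcal D$ maximizing $\langle v,s\rangle$. Since $\langle v,\hat f-s\rangle\le0$, we get
$$\|U+d_j\|_n^2\le\|U+(1-w_j)d_{j-1}\|_n^2+4w_j^2\bar B^2.$$
Expanding and using (7) gives (8).

In both cases $1/j\le w_j\le\min(1,2/j)$. Hence $j^2\|d_j\|_n^2\le(j-1)^2\|d_{j-1}\|_n^2+16\bar B^2$. Summing proves (a).

**RGA.** Put $T_j=j(\mu-F_j)$, $b_j=jc_j$ and $V=T_{j-1}+\mu$. Then
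$$T_j=V-b_jg_j,\qquad b_j=\langle V+jW,g_j\rangle=[V+jW].$$
Consequently,
$$\|T_j\|_n^2\le\|V\|_n^2-b_j^2+2j\eta b_j,$$
$$\|V\|_n^2\le\|T_{j-1}\|_n^2+2\langle V,\mu\rangle\le\|T_{j-1}\|_n^2+2B(b_j+j\eta).$$
For $j\le m$, the increment of $\|T_j\|_n^2$ is therefore at most $-b_j^2+2Lb_j+L^2\le-b_j^2/2+3L^2$. Summing,
$$\|T_m\|_n^2+\tfrac12\sum_{j\le m}b_j^2\le3mL^2.$$
Since $F_m=m^{-1}\sum b_jg_j$, we have $|F_m|_*^2\le m^{-1}\sum b_j^2$. This proves (5).

For (6), Pythagoras gives $\|jR_j\|_n^2+b_j^2=\|(j-1)R_{j-1}+Y\|_n^2$. By induction $\|R_j\|_n\le\|Y\|_n$. Expanding and summing then gives $\sum b_j^2\le\sum(2j-1)\|Y\|_n^2=m^2\|Y\|_n^2$, as required.

**PGA.** Here $\|R_j\|_n^2\le\|R_{j-1}\|_n^2-\nu c_j^2$, so (6) follows by Cauchy–Schwarz. For (5), put
$$A_j=B+\nu\sum_{i\le j}c_i\ \ge\ |\mu-F_j|_*,\qquad u_j=\|\mu-F_j\|_n^2-2\eta A_j.$$
We have $\langle\mu-F_{j-1},g_j\rangle\ge c_j-\eta$ and $[\mu-F_{j-1}]\le c_j+\eta$. These give, respectively,
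$$u_j\le u_{j-1}-\nu c_j^2,\qquad u_{j-1}\le c_jA_{j-1}.\tag{9}$$
The noise has disappeared from the recursion. It follows that
$$u_jA_j\le(u_{j-1}-\nu c_j^2)(A_{j-1}+\nu c_j)\le u_{j-1}A_{j-1}.$$
Also $u_0\le\|\mu\|_n^2+2\langle W,\mu\rangle\le\|Y\|_n^2$. Hence $u_jA_j\le\kappa:=B\|Y\|_n^2$. By Cauchy–Schwarz and (9), for $j\le m$ with $A_j>0$,
$$(A_m-A_j)^2\le m(u_j-u_m)\le m(\kappa/A_j+2\eta A_m).\tag{10}$$

Suppose $A_m>2B+4\eta$, and take the last $j$ with $A_j\le A_m/2$. Since $c_{j+1}\le A_j+\eta$, we have $A_m/2<A_{j+1}\le2A_j+\eta$. Thus $A_j>A_m/8$, and (10) gives
$$A_m^2/4\le8m\kappa/A_m+2m\eta A_m.$$
So $A_m\lesssim L$. This also holds trivially if $A_m\le2B+4\eta$.

Finally, (9) gives $u_m\le A_m\min_{j\le m}c_j\le A_m^2/(\nu m)$. Therefore $\|\mu-F_m\|_n^2=u_m+2\eta A_m\lesssim L^2/m$. This proves (5).

**OGA.** Put $a_j=\|R_j\|_n^2-\|W\|_n^2$. Then $a_j\le a_{j-1}-c_j^2$. Moreover,
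$$\|R_{j-1}\|_n^2=\langle R_{j-1},\mu+W\rangle\le Bc_j+\tfrac12\big(\|R_{j-1}\|_n^2+\|W\|_n^2\big),$$
so $a_{j-1}\le2Bc_j$. If $a_m>0$, then $1/a_j-1/a_{j-1}\ge c_j^2/a_{j-1}^2\ge1/(4B^2)$ for all $j\le m$. In either case $a_m\le4B^2/m$. Now use the identity $\|F_m-\mu\|_n^2=a_m+2\langle W,F_m-\mu\rangle$. $\square$

## 4. Proof of the theorem

Work on the event of Lemma 1. Since $\epsilon\to0$, (1) shows that $|\cdot|_*$ and $|\cdot|_1$ agree up to a factor $1+O(\epsilon)$.

**(a)** For $f\in\mathcal C$, put
$$\ell_f=(Y-f)^2-W^2=(f-\mu)^2-2W(f-\mu).$$
By (1), $|(P_n-P)\ell_f|\lesssim\epsilon(\bar B^2+\bar B)\lesssim\epsilon\bar B^2$. Also $P\ell_f=\|f-\mu_0\|^2-\gamma(B)^2$.

The function $\mu'=\mu/(1+C\epsilon)$ lies in $\mathcal C$, and $\|\mu'-\mu\|\lesssim\epsilon\bar B$. Since $P_n\ell_{\hat f}\le P_n\ell_{\mu'}$, we obtain
$$\|\hat f-\mu_0\|\le\gamma(B)+C\bar B\sqrt\epsilon.$$
By (1) and Lemma 2(a), $\|F_m-\hat f\|^2\le16\bar B^2/m+C\epsilon\bar B^2$. The triangle inequality gives (S).

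In the remaining cases $B\ge B_0$. Then $\mu$ is the $L_2(P)$ projection of $\mu_0$ onto the span of the regressors, so $PWx_k=0$. By (1), Lemma 2 applies with $\eta=C\epsilon$ and $2B$ in place of $B$.

**(b)** Put $r=\epsilon\sqrt m+\mathrm{alg}$. First suppose $B\le\sqrt m$. Then $L\lesssim r\sqrt m$ for both algorithms. By (5) and (6),
$$\|F_m-\mu\|_n\lesssim r,\qquad|F_m-\mu|_1\lesssim\sqrt m\,\min(r,1).$$
Inequality (2) now gives
$$\|F_m-\mu_0\|\lesssim\gamma(B)+r+\theta\sqrt m\,\min(r,1).\tag{11}$$
If $B>\sqrt m$, then $r\ge1$, and (2) and (6) give $\|F_m-\mu_0\|\lesssim1+\theta\sqrt m$. So (11) holds in this case too.

The last term of (11) is at most $r$ when $m\le m_*$. It is always at most $\theta\sqrt m$, and $\epsilon\le\theta$. Both assertions follow.

**(c)** The function $\mu$ is a convex combination of the $\pm Bx_k$. An average of $m$ independent draws from this combination has expected squared $L_2(P)$ distance at most $B^2/m$ from $\mu$. So some $\mu'$ with at most $m$ nonzero coefficients satisfies $|\mu'|_1\le B$ and $\|\mu'-\mu\|\le B/\sqrt m$.

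Put $Q=\|F_m-\mu\|+B/\sqrt m$ and $s=\sqrt{m/\rho}$. The function $F_m-\mu'$ has at most $2m$ nonzero coefficients, and $\rho\le1$. Hence
$$|F_m-\mu|_1\le2B+\sqrt2\,s\,\|F_m-\mu'\|\le4sQ.$$
By (2) and Lemma 2(c),
$$Q\lesssim B/\sqrt m+\sqrt{\epsilon sQ}+\theta sQ.$$
Since $\theta s\le\sqrt c$, the last term can be absorbed on the left. Solving gives $Q\lesssim B/\sqrt m+\epsilon s$. Adding $\gamma(B)$ finishes the proof. $\square$

## 5. Why the printed statement must be corrected

Lemma 13 of [1] applies a finite-class maximal inequality to a net of sparse functions in the $L_2(P)$ unit ball. Such functions need not satisfy that inequality's moment bounds uniformly, even when every regressor is bounded. They can concentrate on a set that the sample misses. Both examples below exploit this.

**Proposition 3 (the range of $m$).** Let $K=2$ and $m=o(n)$. Suppose that either

1. $m\ln n/n\to\infty$, or
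2. $m/n^{1-1/p}\to\infty$.

In case 1 there are models satisfying (C2) with $\pm1$-valued regressors, and in case 2 there are i.i.d. models satisfying (C3), with the following property. For PGA and RGA, the right side of (S) at $B=B_0$ tends to zero, while $\|F_m-\mu_0\|=1$ with probability tending to one.

For $K=2$, the corresponding values of $m_*$ have orders $n/\ln^3n$ and $n^{1-1/p}/\ln^3n$. The range in (b) is therefore sharp up to logarithms. These examples have $B_0\to\infty$, which [1] expressly allows.

*Proof.* We construct stationary indicators $I_i$ with mean $\pi$ such that $I_1=\dots=I_n=0$ with probability tending to one. We take $x_1=1$, an affine function $x_2$ of $I$, and $Y=\mu_0=I/\sqrt\pi$.

Then $Z=0$, and $\Delta=0$ at $B=B_0$. With probability tending to one all responses vanish, so $F_m=0$ and the error is $\|\mu_0\|=1$. Since $\epsilon\sqrt m\to0$, it remains to arrange $B_0=o(\sqrt m)$.

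*Case 1.* Choose $\pi$ with $m\pi\to\infty$ and $n\pi/\ln n\to0$. Put $\ell=\lfloor\frac12\ln n\rfloor$ and $I_i=\max(\xi_i,\dots,\xi_{i-\ell+1})$. Here the $\xi_i$ are i.i.d. Bernoulli variables, with parameter chosen so that $\mathbb EI_i=\pi$. The probability that some $I_i$ in the sample is nonzero is at most $(n/\ell+2)\pi\to0$.

For $d\ge\ell$ we have $\beta(d)=0$. Resampling $\xi_{2-\ell},\dots,\xi_0$ makes $(I_i)_{i\ge1}$ independent of the original past, and changes it with probability at most $2\pi$. So for $1\le d<\ell$ and large $n$,
$$\beta(d)\le2\pi\le n^{-1/2}\le e^{-d}.$$
With $x_2=1-2I$, we have $B_0=\pi^{-1/2}=o(\sqrt m)$.

*Case 2.* Take the $I_i$ independent, with $n\pi\to0$ and $m\pi^{1-1/p}\to\infty$. Let $x_2$ be $1+\pi^{-1/(2p)}I$ divided by its $L_2(P)$ norm, which tends to one. The $2p$-th moment of $x_2$ is bounded, and $B_0\asymp\pi^{1/(2p)-1/2}=o(\sqrt m)$. $\square$

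**Proposition 4 (OGA).** There is a fixed i.i.d. model with a fixed sequence of $\pm1$-valued regressors, standard Gaussian noise and $\mu_0=0$, with the following property. If OGA uses the first $K=n$ regressors and any $m\ge4\ln n$, then $\|F_m-\mu_0\|$ does not tend to zero in probability.

At $B=1$ and $m\asymp\sqrt{n/\ln n}$, the bound (S) would give the rate $(\ln n/n)^{1/4}$.

*Proof.* Let $z\approx-0.682$ be the real root of $1+z+z^3=0$. Put $a_t=z^t$ for $t\ge1$, and $a_0=-z/(1-z)$, so that $\sum_{t\ge0}a_t=0$. Let $T$ take the value $t\ge0$ with probability $\pi_t$ proportional to $|a_t|$. Let $Y$ be standard Gaussian and independent of $T$. Define
$$x_0=1,\qquad x_k=1-2\cdot1\{T-k\in\{0,1,3\}\}\quad(k\ge1).$$

The sign of $a_t$ is $(-1)^t$, and $a_k+a_{k+1}+a_{k+3}=0$ for $k\ge1$. Hence $h=(-1)^T$ is orthogonal in $L_2(P)$ to every regressor. In particular, $P(hF_m)=0$.

Put $D=\lfloor3\ln n\rfloor$. Since $|z|^3<e^{-1}$, all sampled $T_i$ are at most $D$ with probability tending to one. Work on this event. On $\{0,\dots,D\}$, the functions $x_0$ and $(x_0-x_k)/2$, $1\le k\le D$, form a triangular basis.

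Each OGA step with $c_j>0$ adds a dimension to the empirical span of the selected regressors. So after $D+1\le m$ steps the residual is orthogonal to every regressor. Thus, at each observed value $t$, $F_m(t)$ equals the mean $\bar Y_t$ of the $n_t$ responses observed there.

Let $\mathcal U$ be the set of unobserved values, and put
$$S=\sum_{t\notin\mathcal U}(-1)^t\pi_t\bar Y_t.$$
From $P(hF_m)=0$ and Cauchy–Schwarz,
$$|S|=|P(hF_m1_{\mathcal U})|\le\sqrt{P(\mathcal U)}\,\|F_m\|.$$

Because $\pi_t$ decays geometrically, $\mathbb EP(\mathcal U)\le\sum_t\pi_te^{-n\pi_t}\lesssim1/n$. So $nP(\mathcal U)=O_P(1)$. Given the $T_i$, the variable $\sqrt nS$ is centered Gaussian, with variance
$$n\sum_{t\notin\mathcal U}\pi_t^2/n_t\ge(1-P(\mathcal U))^2.$$
The right side tends to one in probability. Hence $1/|\sqrt nS|=O_P(1)$, and therefore $1/\|F_m\|=O_P(1)$. $\square$
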